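\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\bbr}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\wh}{\widehat}
\newcommand{\wtd}{\widetilde}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\epsilon}

\begin{document}

\title[Bilinear multipliers of limited decay]{A short proof of the maximal theorem for bilinear multipliers of limited decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Grafakos, He, and Honz\'ik on the $L^2\times L^2\to L^1$ boundedness of maximal bilinear multiplier operators. After division by a maximal function of one input, the bilinear operator is bounded on $L^2$ in the other input, uniformly in the dilation parameter, and the classical linear argument applies. No wavelets are used. The same proof lowers the required order of decay from $a>\frac n2+1$ to $a>\frac{n+1}2$, which we show to be optimal.
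\end{abstract}

\maketitle

\section{Introduction}

The theory of bilinear multipliers, which goes back to Coifman and Meyer \cite{CM}, deals with the operators
$$
T_m(f,g)(x)=\int_{\bbr^{2n}}m(\xi,\eta)\wh f(\xi)\wh g(\eta)e^{2\pi ix\cdot(\xi+\eta)}\,d\xi d\eta ,
$$
where $f,g$ are Schwartz functions on $\rn$ and $\wh f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$. In contrast with the linear case, $T_m$ need not map $L^2\times L^2$ to $L^1$ even if $m$ and all its derivatives are bounded \cite{BT}. Sufficient conditions in terms of the decay of $m$ are given in \cite{GHS, KMT, Sl}. Our subject is the maximal operator
$$
T_m^*(f,g)=\sup_{t>0}|T_{m(t\cdot)}(f,g)| .
$$

The linear model is the spherical maximal function of Stein \cite{St76} and Bourgain \cite{Bo}. Rubio de Francia \cite{RdF} extended Stein's theorem to multipliers that decay, together with some of their derivatives, like $|\xi|^{-a}$ for an $a>\frac12$. Motivated by the bilinear spherical maximal function \cite{Geba, Bar}, Grafakos, He, and Honz\'ik \cite[Theorems 1.1 and 1.2]{GHH} found a bilinear counterpart of this result: they proved the two theorems below for $a>\frac n2+1$ and $\la>1$, respectively. Later Borges, Foster, and Ou \cite{BFO} used sparse domination to reach $a>\frac{n+1}2$ in the special case where $m$ is the Fourier transform of a compactly supported measure.

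The purpose of this paper is to give a simple proof of the theorems of \cite{GHH}. The proof gains half a power of decay at no extra cost, and we state the results in this stronger form. We write $\zeta=(\xi,\eta)$ throughout.

\begin{thm}\label{decay}
Let $a>\frac{n+1}2$. If $m\in C^\infty(\bbr^{2n})$ and
$$
|\partial^\beta m(\zeta)|\le C_\beta|\zeta|^{-a}\qquad\text{whenever } |\beta|\le \lfloor \tfrac n2\rfloor+2,
$$
then $T_m^*$ maps $L^2(\rn)\times L^2(\rn)$ boundedly into $L^1(\rn)$.
\end{thm}

As in \cite{GHH}, this follows from a statement in terms of the Sobolev norms $\|\si\|_{L^r_s}=\|(I-\Delta)^{s/2}\si\|_{L^r(\bbr^{2n})}$.

\begin{thm}\label{sobolev}
Let $\la>\frac12$, $1<r\le4$, and $s>\frac{2n}r+1$. Let $m=\sum_{j\ge0}M_j$, where
$$
\operatorname{supp}M_j\subset\{2^{j-1}\le|\zeta|\le2^{j+1}\}
\qquad\text{and}\qquad
\|M_j\|_{L^r_s}\le A2^{-\la j}.
$$
Then, with a constant $C$ depending only on $n,\la,r,s$,
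$$
\|T_m^*(f,g)\|_{L^1}\le CA\|f\|_{L^2}\|g\|_{L^2}.
$$
\end{thm}

Theorem~\ref{sobolev} is proved in Sections~\ref{spatial} and~\ref{mainproof}. We first recall from \cite{GHH} how it implies Theorem~\ref{decay}. We denote by $M$ the uncentered Hardy--Littlewood maximal operator over cubes. We also fix a smooth function $\vp_0$ on $\bbr^{2n}$ that equals $1$ for $|\zeta|\le1$ and $0$ for $|\zeta|\ge2$, and we set $\vp_j=\vp_0(2^{-j}\cdot)-\vp_0(2^{1-j}\cdot)$ for $j\ge1$, so that $\sum_{j\ge0}\vp_j=1$.

\begin{proof}[Proof of Theorem~\ref{decay} from Theorem~\ref{sobolev}]
The multiplier $m\vp_0$ has a Schwartz kernel. Hence $T^*_{m\vp_0}(f,g)\le CM(f)M(g)$, and this has the required $L^1$ bound. Put $M_0=0$ and $M_j=m\vp_j$ for $j\ge1$. For the integer $s=\lfloor\frac n2\rfloor+2>\frac n2+1$, the Leibniz rule gives $\|M_j\|_{L^4_s}\le C2^{-j(a-n/2)}$. Now apply Theorem~\ref{sobolev} with $r=4$ and $\la=a-\frac n2$.
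\end{proof}

The proof of Theorem~\ref{sobolev} in \cite{GHH} expands $M_j$ in product wavelets and separates a diagonal part from two off-diagonal parts. The diagonal part is estimated by sorting the wavelet coefficients by size and counting them along columns, and the off-diagonal parts by square functions. The later theorems for a single multiplier, such as that of Slav\'ikov\'a \cite{Sl}, are of the same type as the diagonal estimate. They do not by themselves remove the need for a second argument, since to integrate a bound $C\|f\|_{L^2}\|g\|_{L^2}$ against $dt/t$ one has to confine both $\wh f$ and $\wh g$ to annuli.

We replace all these steps by the single inequality
\begin{equation}\label{idea}
\bigg\|\frac{T_{\si(t\cdot)}(f,g)}{M(|g|^{p/2})^{2/p}}\bigg\|_{L^2}\le C\|\si\|_{L^p_\nu}\|f\|_{L^2},
\qquad 2<p<4,\quad \nu>\tfrac{2n}p,
\end{equation}
which comes from applying Young's inequality on cubes. The denominator belongs to $L^2$ and does not depend on $t$. Thus, for fixed $g$, we are left with a linear $L^2$ problem, and only $\wh f$ has to be confined to an annulus.

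Most of the ingredients are known. The use of H\"older's and Young's inequalities in Lemma~\ref{young} appears in Kato, Miyachi, and Tomita \cite[Section 3]{KMT}. The reduction to compactly supported kernels is used in \cite{KMT, Sl}. Localizing the inputs is a standard step, and Bhojak and Shrivastava \cite{BS} use local expansions of the inputs to avoid wavelets for rough bilinear singular integrals. Lemma~\ref{maximal} is the $L^2$ argument of \cite{St76, RdF} with a weight inserted, and removing a weight by the Cauchy--Schwarz inequality is a familiar device. What we add is \eqref{idea} and its use for the whole multiplier. It can be viewed as an $L^2$ substitute for the pointwise bound by $M(g)$ times a linear multiplier applied to $f$, which \cite{GHH} has for the off-diagonal wavelets only.

Section~\ref{apps} revisits the two applications in \cite{GHH}. In the Appendix, which is not needed for the theorems above, we show that the range of $a$ is the best possible.

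\begin{prop}\label{sharp}
In every dimension $n\ge1$, the conclusion of Theorem~\ref{decay} fails for $a\le\frac{n+1}2$. Consequently, that of Theorem~\ref{sobolev} fails for $r=4$ and $\la=\frac12$.
\end{prop}

\section{Spatial decomposition}\label{spatial}

We use three textbook facts about the spaces $L^p_s(\bbr^{2n})$, $1<p<\infty$, $s\ge0$; see \cite[Chapter 6]{BL} and \cite[Chapter V]{St70}.
\begin{enumerate}
\item[(a)] For $s\ge1$ we have $\|\si\|_{L^p_s}\approx\|\si\|_{L^p_{s-1}}+\sum_i\|\partial_i\si\|_{L^p_{s-1}}$. For fixed $p$, the spaces of fractional order are the complex interpolation spaces between those of integer order.
\item[(b)] (Sobolev embedding.) If $1<r\le4$ and $s>\frac{2n}r+1$, then $L^r_s$ embeds in $L^4_{s-2n/r+n/2}$, which embeds in the space of bounded $C^1$ functions with bounded gradient.
\item[(c)] The functions $\si_k=(\vp_k\si^\vee)^\wedge$, $k\ge0$, satisfy $\|\si_k\|_{L^p}\le C2^{-ks}\|\si\|_{L^p_s}$.
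\end{enumerate}

From now on $2<p<4$ and $q=p/2$, so that $1<q<2$. Primes denote conjugate exponents.

\begin{lm}\label{young}
If $\si\in\mathcal S(\bbr^{2n})$ and $f,g\in L^1(\rn)\cap L^2(\rn)$, then
$$
\|T_\si(f,g)\|_{L^2}\le\|\si\|_{L^p}\|f\|_{L^2}\|g\|_{L^q}.
$$
\end{lm}

\begin{proof}
The numbers $2/p'$, $q'/p'$, $2/p'$ exceed $1$, and their reciprocals add up to $p'(2-\frac2p)=2$. So for $h\in\mathcal S(\rn)$, H\"older's inequality followed by Young's inequality with these three exponents gives
\begin{align*}
\Big|\int_{\rn}T_\si(f,g)\,\overline h\,dx\Big|
&\le\int_{\bbr^{2n}}\big|\si(\xi,\eta)\wh f(\xi)\wh g(\eta)\wh h(\xi+\eta)\big|\,d\xi d\eta\\
&\le\|\si\|_{L^p}\Big(\int_{\rn}\big(|\wh f|^{p'}*|\wh g|^{p'}\big)\,|\wh h|^{p'}\Big)^{1/p'}\\
&\le\|\si\|_{L^p}\|\wh f\|_{L^2}\|\wh g\|_{L^{q'}}\|\wh h\|_{L^2}.
\end{align*}
We conclude by the Plancherel and Hausdorff--Young theorems.
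\end{proof}

In the rest of this section and in the next, $f$ and $g$ are Schwartz functions, $g\not\equiv0$, and
$$
w=M(|g|^q)^{1/q}.
$$
The function $w$ has a positive infimum on every cube. Since $q<2$, the maximal theorem gives
\begin{equation}\label{w}
\|w\|_{L^2}\le C\|g\|_{L^2}.
\end{equation}

\begin{lm}\label{cubes}
If the kernel $\si^\vee$ is smooth and vanishes outside the ball of radius $\rho>0$ about the origin, then
$$
\|T_\si(f,g)/w\|_{L^2}\le C\rho^{2n/p}\|\si\|_{L^p}\|f\|_{L^2}.
$$
\end{lm}

\begin{proof}
Tile $\rn$ by cubes $Q$ of side length $\rho$, and let $3Q$ be the concentric cube of side length $3\rho$. Since
$$
T_\si(f,g)(x)=\int_{\bbr^{2n}}\si^\vee(y,z)f(x-y)g(x-z)\,dydz,
$$
we have $T_\si(f,g)=T_\si(f\chi_{3Q},g\chi_{3Q})$ on $Q$. By the definition of $w$,
$$
\|g\chi_{3Q}\|_{L^q}\le(3\rho)^{n/q}\inf_Qw .
$$
As $n/q=2n/p$, Lemma~\ref{young} yields
$$
\|T_\si(f,g)/w\|_{L^2(Q)}\le(3\rho)^{2n/p}\|\si\|_{L^p}\|f\|_{L^2(3Q)}.
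$$
Square and sum over $Q$, using the bounded overlap of the cubes $3Q$.
\end{proof}

The quantity $\rho^{2n/p}\|\si\|_{L^p}$ is unchanged when $\si$ is dilated. This leads to \eqref{idea}.

\begin{cor}\label{weighted}
Let $\nu>2n/p$, and let $\si\in L^p_\nu$ have compact support. Then for all $t>0$,
$$
\|T_{\si(t\cdot)}(f,g)/w\|_{L^2}\le C\|\si\|_{L^p_\nu}\|f\|_{L^2},
$$
where $C$ depends only on $n,p,\nu$.
\end{cor}

\begin{proof}
By (c), the series $\si=\sum_k\si_k$ converges in $L^p$, so $T_{\si(t\cdot)}(f,g)=\sum_kT_{\si_k(t\cdot)}(f,g)$ pointwise. The multiplier $\si_k(t\cdot)$ has $L^p$ norm $t^{-2n/p}\|\si_k\|_{L^p}$. Its kernel $t^{-2n}(\vp_k\si^\vee)(\cdot/t)$ is smooth and vanishes outside the ball of radius $2^{k+1}t$. By Lemma~\ref{cubes} and (c),
$$
\|T_{\si(t\cdot)}(f,g)/w\|_{L^2}\le C\sum_{k\ge0}(2^{k+1}t)^{2n/p}\,t^{-2n/p}\,2^{-k\nu}\|\si\|_{L^p_\nu}\|f\|_{L^2}.
$$
The powers of $t$ cancel, and the series converges because $\nu>2n/p$.
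\end{proof}

\section{Proof of Theorem~\ref{sobolev}}\label{mainproof}

For a $C^1$ function $\si$ we write $\wtd\si(\zeta)=\zeta\cdot\nabla\si(\zeta)$.

\begin{lm}\label{maximal}
Let $\nu>2n/p$ and $R>0$. Suppose that $\si\in C^1_c(\bbr^{2n})$ is supported in $\{(\xi,\eta):R/4\le|\xi|\le4R\}$ and that $\si,\wtd\si\in L^p_\nu$. Then
$$
\|T^*_\si(f,g)\|_{L^1}\le C\|\si\|_{L^p_\nu}^{1/2}\|\wtd\si\|_{L^p_\nu}^{1/2}\|f\|_{L^2}\|g\|_{L^2},
$$
where $C$ depends only on $n,p,\nu$.
\end{lm}

\begin{proof}
Set $B_t=T_{\si(t\cdot)}(f,g)$ and $\wtd B_t=T_{\wtd\si(t\cdot)}(f,g)$. For each $x$, the function $t\mapsto B_t(x)$ is $C^1$ on $[0,\infty)$, vanishes at $t=0$ because $\si(0)=0$, and satisfies $t\partial_tB_t=\wtd B_t$. Integrating $\partial_t|B_t|^2$, we get
\begin{equation}\label{ftc}
T^*_\si(f,g)^2\le2\int_0^\infty|B_t|\,|\wtd B_t|\,\frac{dt}t.
\end{equation}
Fix $\psi\in C_c^\infty(0,\infty)$ equal to $1$ on $[\frac14,4]$, and let $\wh{f_t}(\xi)=\psi(t|\xi|/R)\wh f(\xi)$. Neither $B_t$ nor $\wtd B_t$ changes if $f$ is replaced by $f_t$. We divide \eqref{ftc} by $w^2$, integrate in $x$, and apply Corollary~\ref{weighted} to $\si$ and $\wtd\si$:
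\begin{align*}
\|T^*_\si(f,g)/w\|_{L^2}^2
&\le2\int_0^\infty\|B_t/w\|_{L^2}\|\wtd B_t/w\|_{L^2}\frac{dt}t\\
&\le C\|\si\|_{L^p_\nu}\|\wtd\si\|_{L^p_\nu}\int_0^\infty\|f_t\|_{L^2}^2\frac{dt}t .
\end{align*}
By Plancherel's theorem the last integral equals $\|f\|_{L^2}^2\int_0^\infty|\psi(t)|^2\frac{dt}t$. The lemma now follows from \eqref{w}, since
\[
\|T^*_\si(f,g)\|_{L^1}\le\|T^*_\si(f,g)/w\|_{L^2}\|w\|_{L^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sobolev}]
By (b) we may assume that $r=4$ and $s>\frac n2+1$. Also by (b), each $M_j$ is $C^1$ and $\sum_j\|M_j\|_{L^\infty}<\infty$, so that $T^*_m(f,g)\le\sum_jT^*_{M_j}(f,g)$. Put $\nu=s-1>\frac n2$, and choose $p\in(2,4)$ so close to $4$ that
$$
\nu>\frac{2n}p\qquad\text{and}\qquad\ep:=\frac{2n}p-\frac n2<\la-\frac12 .
$$
For $\theta\in C_c^\infty(\bbr^{2n})$, $R\ge1$, and $u\in L^4_\nu$ we have
\begin{equation}\label{cutoff}
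\|\theta(\cdot/R)\,u\|_{L^p_\nu}\le C_\theta R^\ep\|u\|_{L^4_\nu}.
\end{equation}
Indeed, for every integer order in place of $\nu$ this is the Leibniz rule and H\"older's inequality on a set of measure $CR^{2n}$. The general case follows by interpolation, as in (a).

The annulus $\{\frac12\le|\zeta|\le2\}$ is covered by the open sets $\{\frac14<|\xi|<4\}$ and $\{\frac14<|\eta|<4\}$. Choose $\theta_1,\theta_2\in C^\infty_c(\bbr^{2n})$, supported in the first and the second set respectively, with $\theta_1+\theta_2=1$ on the annulus. Fix $j\ge0$, and let $R=2^j$ and $\si=\theta_1(\cdot/R)M_j$. Then
$$
\wtd\si=\wtd\theta_1(\cdot/R)\,M_j+R\sum_{i=1}^{2n}(\zeta_i\theta_1)(\cdot/R)\,\partial_iM_j .
$$
By (a), the $L^4_\nu$ norms of $M_j$ and $\partial_iM_j$ are at most $CAR^{-\la}$. Hence \eqref{cutoff} gives
$$
\|\si\|_{L^p_\nu}\le CAR^{\ep-\la},\qquad\|\wtd\si\|_{L^p_\nu}\le CAR^{1+\ep-\la}.
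$$
We apply Lemma~\ref{maximal} to $\si$, and we treat $M_j-\si=\theta_2(\cdot/R)M_j$ in the same way with the roles of $(f,\xi)$ and $(g,\eta)$ exchanged. The result is
\begin{equation}\label{piece}
\|T^*_{M_j}(f,g)\|_{L^1}\le CA\,2^{-j(\la-\frac12-\ep)}\|f\|_{L^2}\|g\|_{L^2}.
\end{equation}
Summing over $j\ge0$ completes the proof.
\end{proof}

\section{Applications to spherical and Bochner--Riesz means}\label{apps}

The two applications in \cite{GHH} were obtained under the conditions $n>3-2\alpha$ and $\delta>\frac{2n+3}4$, in the notation below. The same deductions now give the following.

\begin{cor}
The operator $T^*_m$ is bounded from $L^2\times L^2$ to $L^1$ in each of these cases:
\begin{enumerate}
\item[(i)] $m(\zeta)=J_{n+\alpha-1}(2\pi|\zeta|)/|\zeta|^{n+\alpha-1}$, where $\alpha\in\bbr$ and $n>2-2\alpha$;
\item[(ii)] $m(\zeta)=(1-|\zeta|^2)_+^\delta$, where $\delta>\frac{2n+1}4$.
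\end{enumerate}
\end{cor}

\begin{proof}
In case (i), $m$ is smooth, and by the asymptotics of Bessel functions it satisfies the hypothesis of Theorem~\ref{decay} with $a=n+\alpha-\frac12>\frac{n+1}2$.

In case (ii), a dyadic partition of unity in the variable $1-|\zeta|^2$ gives $m=m_0+\sum_{j\ge2}m_j$. Here $m_0\in C_c^\infty$, the function $m_j$ is supported where $2^{-j-1}\le1-|\zeta|^2\le2^{-j+1}$, and $|\partial^\beta m_j|\le C_\beta2^{j(|\beta|-\delta)}$. As before, $T^*_{m_0}(f,g)\le CM(f)M(g)$. For $j\ge2$, the dilate $M_j=m_j(2^{-j}\cdot)$ is supported in a subset of $\{2^{j-1}\le|\zeta|\le2^j\}$ of measure $O(2^{j(2n-1)})$, and its derivatives of each order are $O(2^{-j\delta})$. Thus $\|M_j\|_{L^4_s}\le C_s2^{-j\la}$ for every integer $s\ge0$, with $\la=\delta-\frac{2n-1}4>\frac12$. Since $T^*_{m_j}=T^*_{M_j}$, it remains to sum \eqref{piece}.
\end{proof}

\begin{rmk}
The case $\alpha=0$ of (i) is the bilinear spherical maximal operator in dimensions $n\ge3$. For this operator and for the Bochner--Riesz means, stronger results are known by methods that exploit the geometry of the sphere; see Jeong and Lee \cite{JL} and Jotsaroop and Shrivastava \cite{JS}.
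\end{rmk}

\section{Appendix: Proof of Proposition~\ref{sharp}}

\begin{proof}
Let $\mu$ be the surface measure on $\mathbb S^{n-1}\subset\rn$ (the counting measure on $\{\pm1\}$ if $n=1$). Recall that $|\partial^\beta\wh\mu(u)|\le C_\beta(1+|u|)^{-(n-1)/2}$ for all $\beta$. Take a smooth function $\kappa$ that equals $0$ on $[0,\frac12]$ and $1$ on $[1,\infty)$, and define
$$
b(\zeta)=\frac{\kappa(|\zeta|)}{|\zeta|}\,\kappa\Big(\frac{|\xi+\eta|}{|\zeta|}\Big),
\qquad m(\zeta)=b(\zeta)\,\wh\mu(\xi+\eta).
$$
The function $b$ is smooth, its derivatives of each order are $O(|\zeta|^{-1})$, and on its support $|\zeta|\ge\frac12$ and $|\xi+\eta|\ge|\zeta|/2$. Hence $|\partial^\beta m(\zeta)|\le C_{\beta,a}|\zeta|^{-a}$ for every $\beta$ and every $a\le\frac{n+1}2$.

Let $e$ be a unit vector in $\rn$. Choose $f$ with $0\le\wh f\in C_c^\infty$ and $\wh f(e)>0$, the support of $\wh f$ being so close to $e$ that $|\xi+\eta|\ge|\zeta|\ge1$ for all $\xi,\eta\in\operatorname{supp}\wh f$. For such $\xi,\eta$ and for $t\ge1$ we have $b(t\zeta)=t^{-1}|\zeta|^{-1}$. Therefore $h=T_b(f,f)$ is a Schwartz function with $\wh h\ge0$ and $\wh h(2e)>0$, and
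$$
T_{m(t\cdot)}(f,f)(x)=\frac1t\int_{\mathbb S^{n-1}}h(x-ty)\,d\mu(y),\qquad t\ge1.
$$

Fix $\omega\in\mathbb S^{n-1}$. By this formula, $t^nT_{m(t\cdot)}(f,f)(t\omega)$ is the integral of $h$ over the sphere with center $t\omega$ and radius $t$. As $t\to\infty$, these spheres converge to the hyperplane $\omega^\perp$, smoothly on bounded sets. Their area inside the ball $\{|x|\le\rho\}$ is at most $C\rho^{n-1}$, so the rapid decay of $h$ makes the tails of the integrals uniformly small. It follows that
$$
\lim_{t\to\infty}t^nT_{m(t\cdot)}(f,f)(t\omega)=\int_{\omega^\perp}h=\int_{\bbr}\wh h(\tau\omega)\,d\tau ,
$$
and this limit is positive for $\omega$ near $e$. By Fatou's lemma there are $c,t_0>0$ such that $\int_{\mathbb S^{n-1}} T^*_m(f,f)(t\omega)\,d\mu(\omega)\ge ct^{-n}$ for $t\ge t_0$. In polar coordinates we obtain
$$
\|T^*_m(f,f)\|_{L^1}\ge c\int_{t_0}^\infty\frac{dt}t=\infty .
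$$
This proves the first assertion. The second follows, because the deduction in the Introduction would turn the case $r=4$, $\la=\frac12$ of Theorem~\ref{sobolev} into the case $a=\frac{n+1}2$ of Theorem~\ref{decay}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bar} J. A. Barrionuevo, L. Grafakos, D. He, P. Honz\'ik, and L. Oliveira, \emph{Bilinear spherical maximal function}, Math. Res. Lett. \textbf{25} (2018), 1369--1388.

\bibitem{BT} \'A. B\'enyi and R. H. Torres, \emph{Almost orthogonality and a class of bounded bilinear pseudodifferential operators}, Math. Res. Lett. \textbf{11} (2004), 1--11.

\bibitem{BL} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation Spaces. An Introduction}, Springer, 1976.

\bibitem{BS} A. Bhojak and S. Shrivastava, \emph{An alternate approach to bilinear rough singular integrals}, arXiv:2508.19181.

\bibitem{BFO} T. Borges, B. Foster, and Y. Ou, \emph{Sobolev smoothing estimates for bilinear maximal operators with fractal dilation sets}, arXiv:2311.17288.

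\bibitem{Bo} J. Bourgain, \emph{Averages in the plane over convex curves and maximal operators}, J. Analyse Math. \textbf{47} (1986), 69--85.

\bibitem{CM} R. R. Coifman and Y. Meyer, \emph{On commutators of singular integrals and bilinear singular integrals}, Trans. Amer. Math. Soc. \textbf{212} (1975), 315--331.

\bibitem{Geba} D.-A. Geba, A. Greenleaf, A. Iosevich, E. Palsson, and E. Sawyer, \emph{Restricted convolution inequalities, multilinear operators and applications}, Math. Res. Lett. \textbf{20} (2013), 675--694.

\bibitem{GHH} L. Grafakos, D. He, and P. Honz\'ik, \emph{Maximal operators associated with bilinear multipliers of limited decay}, J. Anal. Math. \textbf{143} (2021), 231--251; arXiv:1804.08537.

\bibitem{GHS} L. Grafakos, D. He, and L. Slav\'ikov\'a, \emph{$L^2\times L^2\to L^1$ boundedness criteria}, Math. Ann. \textbf{376} (2020), 431--455.

\bibitem{JL} E. Jeong and S. Lee, \emph{Maximal estimates for the bilinear spherical averages and the bilinear Bochner--Riesz operators}, J. Funct. Anal. \textbf{279} (2020), 108629.

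\bibitem{JS} K. Jotsaroop and S. Shrivastava, \emph{Maximal estimates for bilinear Bochner--Riesz means}, Adv. Math. \textbf{395} (2022), 108100.

\bibitem{KMT} T. Kato, A. Miyachi, and N. Tomita, \emph{Boundedness of bilinear pseudo-differential operators of $S_{0,0}$-type on $L^2\times L^2$}, arXiv:1901.07237.

\bibitem{RdF} J. L. Rubio de Francia, \emph{Maximal functions and Fourier transforms}, Duke Math. J. \textbf{53} (1986), 395--404.

\bibitem{Sl} L. Slav\'ikov\'a, \emph{Bilinear Fourier multipliers and the rate of decay of their derivatives}, arXiv:1909.10052.

\bibitem{St70} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{St76} E. M. Stein, \emph{Maximal functions. I. Spherical means}, Proc. Nat. Acad. Sci. U.S.A. \textbf{73} (1976), 2174--2175.

\end{thebibliography}

\end{document}
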